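# A short proof of the EPTAS for load balancing with machine types, activation costs and rejection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kones and Levin gave an efficient polynomial-time approximation scheme (EPTAS) for a general load balancing problem. It combines machine speeds, selectable machine types, an activation budget and job rejection, and its objective mixes the makespan with a sum of powers of the loads. We give a short proof of their theorem in full generality. The proof needs no structural lemma about near-optimal schedules and no separate packing procedure for small jobs. It uses integer programming with few integer variables, the integrality of bipartite assignment polytopes, and two geometric series.

## 1. Introduction

### The problem

There are $m$ machines, $n$ jobs and $\tau$ types. Machine $i$ has a speed $s_i>0$ and, for each type $t$, an activation cost $\alpha_i(t)\ge0$. Job $j$ has a size $p_j(t)\in[0,\infty]$ for each type $t$, and a rejection penalty $\pi_j\in[0,\infty]$. We are also given a budget $A$ and a weight $\psi\in[0,1]$. All finite data are rational.

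A *schedule* gives each machine $i$ a type $t_i$, subject to $\sum_i\alpha_i(t_i)\le A$. It either rejects each job or assigns it to a machine. The *load* of machine $i$ is $\Lambda_i=\sum_{j\text{ on }i}p_j(t_i)/s_i$, and the *cost* of the schedule is

$$\psi\max_i\Lambda_i+(1-\psi)\sum_i\Lambda_i^\phi+\sum_{j\text{ rejected}}\pi_j .$$

Here $\phi\ge1$ is a fixed constant. As usual, we assume that $\phi$-th powers can be approximated in polynomial time, which holds for every rational $\phi$. We also assume that some schedule has finite cost; the algorithm will detect if none does.

**Theorem (Kones and Levin [1]).** *Given an instance $I$ and $\delta\in(0,1]$, one can find a schedule of cost at most $1+\delta$ times the optimum in time*

$$f(\tau,1/\delta)\cdot(m+1)^\tau\cdot|I|^{O(1)},$$

*where $f$ is computable. In particular, the problem admits an EPTAS for every constant $\tau$.*

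### Previous work

The theorem is due to Kones and Levin, whose running time has the factor $m^{O(\tau)}$ in place of $(m+1)^\tau$. It covers the earlier EPTASs for makespan on related machines (Jansen [2]), for the $\ell_\phi$-norm on related machines (Epstein and Levin [3]), and for makespan with prescribed types (Jansen and Maack [4]). It also improves the earlier PTASs for rejection [5], for activation costs [6], and for the $\ell_\phi$-norm with prescribed types [7].

Later simplifications concern the makespan objective without rejection or activation. Berndt et al. [8] gave a simpler and faster scheme for related machines, also with prescribed types. Jansen [9] recently gave a still faster scheme for a single type. I know of no proof of the full theorem other than [1].

### What is new

The contribution is the proof. It keeps the outline of [1]: guess the makespan and the fastest machine of each type, solve a configuration program with few integer variables (an approach going back to [2]), and move leftover configurations to the fastest machines. Two changes remove most of the work.

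1. **Leftovers are charged to the makespan.** In [1], the work moved to a fastest machine is compared with that machine's own load. This load must therefore be guessed, and a structural lemma must ensure that it is not too small. We show only that the total added load is $O(\varepsilon T)$, where $T$ is the guessed makespan. This suffices even for $\sum_i\Lambda_i^\phi$, because $T^\phi$ is essentially one of the terms of that sum.

2. **Jobs and machines are assigned directly to configurations.** Each configuration can then be packed on its own, by splitting its jobs evenly, size by size. Large and small jobs are packed by the same rule, and no integer variables are needed to count jobs or speed classes.

The table compares the two proofs, using the arXiv version of [1].

| | Kones and Levin | This paper |
|---|---|---|
| Structure of the optimum | exchange argument giving a "nice" schedule | not needed |
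| Loads of the fastest machines | guessed and enforced | not needed |
| Families of variables | seven, four of them partly integral | three, one of them partly integral |
| Small jobs | nested area constraints across configurations, a preassignment step, sorted next-fit | same even split as large jobs |

Some ingredients come from elsewhere. Rounding job counts by a flow, and bounding the excess of small jobs by a geometric series, appears in Jansen and Maack [4]. Separate thresholds on the speed and load of a configuration are used by Jaykrishnan and Levin [10] for a different problem without types.

## 2. Two classical tools

We use only the following two results. Both are also used in [1].

**Fact A (Lenstra [11], Kannan [12]).** *A bounded rational mixed integer linear program with $d$ integer variables and encoding length $L$ can be solved optimally, or found infeasible, in time $g(d)\,L^{O(1)}$, where $g$ is computable.*

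**Fact B (assignment rounding).** *Consider a bipartite graph between items and classes. Each edge has a cost and a nonnegative weight, and the weights at each item sum to $1$. Let $W_c$ be the total weight at class $c$. In polynomial time one can assign each item to an adjacent class so that each class $c$ receives $\lfloor W_c\rfloor$ or $\lceil W_c\rceil$ items, at a total cost no larger than the weighted sum of the edge costs.*

To see Fact B, consider all nonnegative weightings with sum $1$ at each item and sum in $[\lfloor W_c\rfloor,\lceil W_c\rceil]$ at each class $c$. They form a polytope that contains the given weighting. Its vertices are integral, because bipartite incidence matrices are totally unimodular [13, Chapter 19]. Take a cheapest vertex.

## 3. The algorithm

Let $1/\varepsilon$ be a positive integer, to be chosen at the end. Put $\rho=1+\varepsilon\le2$, and note that $\sum_{e\ge0}\rho^{-e}=\rho/\varepsilon$.

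### Rounding the input

Round each speed down, and each positive finite size up, to an integer power of $\rho$. This multiplies each load by a factor in $[1,\rho^2]$, and hence the cost of each schedule by a factor in $[1,\rho^{2\phi}]$. From now on we work with the rounded instance, and $\mathrm{OPT}$ denotes its optimal cost.

### Guesses

A *guess* consists of the following data.

- A set $U$ of types, and distinct machines $\mu_t$ for $t\in U$. We call $\mu_t$ the *anchor* of type $t$.
- A number $T$ that is either $0$ or of the form $\rho^e p_j(t)/s_i$, with $p_j(t)$ finite and $e\in\{0,\dots,\lceil\log_\rho n\rceil\}$.

The anchor $\mu_t$ stands for a fastest machine of type $t$, and $T$ stands for the makespan. There are at most $(m+1)^\tau\,\mathrm{poly}(|I|,1/\varepsilon)$ guesses.

### Configurations

Fix a guess. A *configuration* is a tuple $C=(t,h,k,\nu)$ that describes one machine as follows.

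- Its *type* is $t_C=t\in U$.
- Its *speed* is $s_C=s_{\mu_t}\rho^{-h}$. Here $h\ge0$ is an integer for which some machine has this speed.
- Its *load bound* is $\ell_C=T\rho^{-k}$, where $k\in\{0,\dots,\lceil\log_\rho(m/\varepsilon)\rceil\}$. Its *capacity* is $w_C=s_C\ell_C$.
- A power $a$ of $\rho$ is *small* for $C$ if $a\le\varepsilon^2w_C/2$, and *large* for $C$ if $\varepsilon^2w_C/2<a\le w_C$. For each large $a$, the entry $\nu_C(a)=\nu(a)\in\{0,\dots,2/\varepsilon^2-1\}$ specifies the number of jobs of size $a$.

There are at most $\lceil\log_\rho(2/\varepsilon^2)\rceil$ large sizes. So each triple $(t,h,k)$ occurs in at most

$$\beta=(2/\varepsilon^2)^{\lceil\log_\rho(2/\varepsilon^2)\rceil}$$

configurations. Put $K=\lceil\log_\rho(8\tau\beta/\varepsilon^3)\rceil$. Call $C$ *major* if $h<K$ and $k<K$, and *minor* otherwise. There are at most $\tau\beta K^2$ major configurations, a bound that depends only on $\tau$ and $\varepsilon$.

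We need two geometric series. The first says that one job of each small size is negligible:

$$\sum_{a\text{ small for }C}a\;\le\;\frac{\varepsilon^2w_C}{2}\cdot\frac{\rho}{\varepsilon}\;\le\;\varepsilon w_C. \tag{1}$$

The second says that one copy of each minor configuration, run on the anchor of its type, is negligible:

$$\sum_{C\text{ minor}}\frac{w_C}{s_{\mu_{t_C}}}\;\le\;\tau\beta\,T\sum_{\substack{h,k\ge0\\ \max(h,k)\ge K}}\rho^{-h-k}\;\le\;\tau\beta\,T\cdot2\rho^{-K}\Big(\frac\rho\varepsilon\Big)^2\;\le\;\varepsilon T. \tag{2}$$

### The program

The program for a guess has three families of nonnegative variables.

- $x_C$ is the number of machines with configuration $C$.
- $z_{iC}$ assigns machine $i$ to $C$. It exists when $s_i=s_C$, except that an anchor $\mu_t$ has these variables only for configurations of type $t$.
- $y_{jC}$ assigns job $j$ to $C$, and exists when $p_j(t_C)\le w_C$. The variable $y_{j0}$ rejects job $j$, and exists when $\pi_j<\infty$.

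Variables that do not exist are omitted from all sums. We abbreviate the fractional number of jobs of size $a$ assigned to $C$ by

$$Y_{Ca}=\sum_{j:\;p_j(t_C)=a}y_{jC}.$$

The program minimizes

$$V=\psi T+(1-\psi)\Big(\varepsilon T^\phi+\sum_C\ell_C^\phi\,x_C\Big)+\sum_j\pi_jy_{j0}$$

subject to

$$\sum_Cz_{iC}=1\ \text{ for all }i,\qquad y_{j0}+\sum_Cy_{jC}=1\ \text{ for all }j, \tag{3}$$

$$\sum_iz_{iC}=x_C\ \text{ for all }C,\qquad \sum_{i,C}\alpha_i(t_C)\,z_{iC}\le A, \tag{4}$$

$$Y_{Ca}=\nu_C(a)\,x_C\quad\text{for all }C\text{ and all }a\text{ large for }C, \tag{5}$$

$$\sum_a a\,Y_{Ca}\le w_C\,x_C\quad\text{for all }C, \tag{6}$$

$$x_C\in\mathbb Z\quad\text{for all major }C. \tag{7}$$

The algorithm solves this program for every guess and keeps a solution of least value $V$. It then converts that solution into a schedule by Lemma 2 below.

## 4. Analysis

**Lemma 1.** *For some guess, the program has a feasible solution with $V\le\rho^{\phi+2}\,\mathrm{OPT}$.*

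*Proof.* Take any optimal schedule, with types $t_i$, loads $\Lambda_i$ and makespan $M=\max_i\Lambda_i$. Let $U$ be the set of types it uses, and let $\mu_t$ be a fastest machine of type $t$.

If $M=0$, take $T=0$. Otherwise, let $j$ be a largest job on a machine $i$ of load $M$. Then $p_j(t_i)/s_i\le M\le n\,p_j(t_i)/s_i$. In either case some guess has $M\le T\le\rho M$.

Give each machine $i$ the configuration $C(i)$ with its own type and speed, the largest allowed $k$ such that $T\rho^{-k}\ge\Lambda_i$, and its own numbers of large jobs. The jobs on $i$ have total size $s_i\Lambda_i\le w_{C(i)}$. In particular, fewer than $2/\varepsilon^2$ of them are large, so $C(i)$ is a configuration.

Set $z_{i,C(i)}=1$ for each machine $i$, set $y_{j,C(i)}=1$ for each job $j$ on $i$, and set $y_{j0}=1$ for each rejected job. All other $y$ and $z$ variables are $0$. Let $x_C$ count the machines with $C(i)=C$. Constraints (3), (4) and (7) are immediate. Constraints (5) and (6) follow by summing over the machines with $C(i)=C$.

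By the choice of $k$, either $\ell_{C(i)}\le\rho\Lambda_i$, or $k$ is the last allowed value and $\ell_{C(i)}\le\varepsilon T/m$. Moreover, $m(\varepsilon T/m)^\phi\le\varepsilon T^\phi$ and $T^\phi\le\rho^\phi M^\phi\le\rho^\phi\sum_i\Lambda_i^\phi$. Hence

$$\varepsilon T^\phi+\sum_C\ell_C^\phi x_C\;\le\;2\varepsilon T^\phi+\rho^\phi\sum_i\Lambda_i^\phi\;\le\;(1+2\varepsilon)\rho^\phi\sum_i\Lambda_i^\phi\;\le\;\rho^{\phi+2}\sum_i\Lambda_i^\phi .$$

Since $T\le\rho M$ and the penalties are unchanged, the lemma follows. ∎

**Lemma 2.** *For any guess, a feasible solution of value $V$ can be converted in polynomial time into a schedule of cost at most $\rho^{2\phi}V$.*

*Proof.* **Step 1: round the machines.** Apply Fact B with machines as items, configurations as classes, weights $z_{iC}$ and costs $\alpha_i(t_C)$. Give each machine the type of its configuration. By (4), the budget is respected, and each $C$ receives at least $\lfloor x_C\rfloor$ machines, all of speed $s_C$. Each anchor $\mu_t$ gets type $t$, because it is adjacent only to configurations of that type.

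**Step 2: round the jobs.** Apply Fact B with jobs as items. The classes are the pairs $(C,a)$ and one rejection class. Job $j$ is joined to $(C,p_j(t_C))$ with weight $y_{jC}$ and cost $0$, and to the rejection class with weight $y_{j0}$ and cost $\pi_j$.

The rejected jobs then have total penalty at most $\sum_j\pi_jy_{j0}$. Each $C$ receives at most $\lceil Y_{Ca}\rceil$ jobs of size $a$. Put any jobs of size $0$ that it receives on the anchor $\mu_{t_C}$, where they add no load. Every other job it receives is small or large for $C$.

**Step 3: split the jobs of each configuration evenly.** If $x_C=0$, then $C$ has no jobs of positive size, by (6). Otherwise, split its jobs into $\lceil x_C\rceil$ *bundles*, each containing at most $\lceil Y_{Ca}/x_C\rceil$ jobs of each size $a$. There is room for all of them, because $\lceil x_C\rceil\cdot\lceil Y_{Ca}/x_C\rceil$ is an integer that is at least $Y_{Ca}$, and so at least $\lceil Y_{Ca}\rceil$.

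For large $a$, the ratio $Y_{Ca}/x_C$ is already an integer, by (5). So by (6) and (1), each bundle has total size at most

$$\sum_a a\Big\lceil\frac{Y_{Ca}}{x_C}\Big\rceil\;\le\;\sum_a a\,\frac{Y_{Ca}}{x_C}+\sum_{a\text{ small for }C}a\;\le\;\rho\,w_C. \tag{8}$$

**Step 4: place the bundles.** For each $C$, put $\lfloor x_C\rfloor$ of its bundles on distinct machines that $C$ received in Step 1. Call these bundles *regular*. If $x_C$ is not an integer, one *spare* bundle remains, and we put it on the anchor $\mu_{t_C}$. By (7), only minor configurations have a spare bundle. This completes the schedule.

**The cost.** Let $\lambda_i=\ell_C$ if machine $i$ has a regular bundle of $C$, and let $\lambda_i=0$ if it has none. Then

$$\lambda_i\le T\qquad\text{and}\qquad\sum_i\lambda_i^\phi\le\sum_C\ell_C^\phi x_C .$$

Write the load that spare bundles put on machine $i$ as $\rho\varepsilon u_i$. By (8) and (2), $\sum_iu_i\le T$, and therefore also $\sum_iu_i^\phi\le T^\phi$. By (8), the final loads satisfy

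$$\Lambda_i\;\le\;\rho(\lambda_i+\varepsilon u_i)\;=\;\rho^2\cdot\frac{\lambda_i+\varepsilon u_i}{1+\varepsilon}.$$

The last fraction is a weighted average of $\lambda_i$ and $u_i$, so $\max_i\Lambda_i\le\rho^2T$. By convexity of $u\mapsto u^\phi$,

$$\sum_i\Lambda_i^\phi\;\le\;\rho^{2\phi}\sum_i\frac{\lambda_i^\phi+\varepsilon u_i^\phi}{1+\varepsilon}\;\le\;\rho^{2\phi}\Big(\sum_C\ell_C^\phi x_C+\varepsilon T^\phi\Big).$$

Together with the penalty bound from Step 2, this shows that the cost is at most $\rho^{2\phi}V$. ∎

### Proof of the theorem

**Approximation ratio.** The numbers $T^\phi$ and $\ell_C^\phi$ may be irrational. When solving the programs and comparing their values, we replace these numbers by rational upper bounds that are accurate within a factor $\rho$. They occur only in the objective, whose terms are all nonnegative, so this loses at most a factor $\rho$.

By Lemma 1, the chosen solution therefore has $V\le\rho^{\phi+3}\,\mathrm{OPT}$. Lemma 2 and the rounding of the input each lose a further factor $\rho^{2\phi}$. The approximation ratio for the original instance is thus at most $\rho^{5\phi+3}$. Choosing an integer $1/\varepsilon\ge(10\phi+6)/\delta$ makes this at most $e^{\delta/2}\le1+\delta$.

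If no schedule has finite cost, then by Lemma 2 every program is infeasible, and the algorithm reports this.

**Running time.** Each program has at most $\tau\beta m\,(1+\lceil\log_\rho(m/\varepsilon)\rceil)$ configurations. Every power of $\rho$ in it has an exponent, and hence a bit length, polynomial in $|I|$ and $1/\varepsilon$. So the program has encoding length $\mathrm{poly}(\beta,|I|,1/\varepsilon)$.

It has at most $\tau\beta K^2$ integer variables. By Fact A, it can be solved in time $f_0(\tau,1/\varepsilon)\,|I|^{O(1)}$ for a computable function $f_0$. Multiplying by the number of guesses gives the stated bound. ∎

**Remark.** If the machine types are prescribed, the anchors in Lemma 1 are known in advance. As in [1], the factor $(m+1)^\tau$ then disappears.
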